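\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\defstyle}[1]{\textbf{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Gs}{\mathcal G_*}
\newcommand{\Gss}{\mathcal G_{**}}
\newcommand{\transport}[2]{#1^{\rightarrow}#2}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A Short Proof of Shift-Coupling for Networks]{A Short Proof of the Shift-Coupling Theorem for Random Rooted Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Khezeli (2017): two random rooted networks differ by a change of root exactly when they give the same probability to every invariant event. The kernel that changes the root is written down as a series, whose terms come from a two-line recursion. Both marginals of the series telescope, and no mass is left over because the terms of a convergent series tend to zero. Beyond basic integration, the only tool is the Radon--Nikodym theorem. The proof uses neither Thorisson's theorem, nor the Feldman--Moore theorem, nor disintegration of measures. Finally, the argument is compared with the earlier proofs.
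\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The objects of this paper are random rooted networks; i.e., random connected and locally finite graphs that carry marks and a distinguished vertex, the \textit{root}. Moving the root to a randomly chosen vertex does not affect the probability of an \textit{invariant} event; i.e., an event that ignores the position of the root. The main theorem of Khezeli~\cite{Kh} is the converse: if two random rooted networks give equal probabilities to the invariant events, then a suitable \textit{root-change} turns the first into the second. Unimodularity is not assumed. This is the counterpart for networks of the shift-coupling theorem of Thorisson~\cite{Th96} for group actions.

Two proofs are given in~\cite{Kh}. The first adapts Thorisson's argument and moves both networks to a common intermediate distribution. The second produces a countable group by the Feldman--Moore theorem~\cite{FeMo77} and applies Thorisson's theorem to it. For countable groups, the latter theorem has since been given a short proof by Shinko~\cite{Sh}. Each of these routes first builds a coupling or a decomposition of measures, from which a rule for choosing a vertex must then be extracted.

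Here, the rule is constructed directly. Fix positive weights $S[G,o,v]$ whose sum over the vertices $v$ is at most one. The root is moved from $o$ to $v$ with probability
\[
\sum_{n\geq 0} a_n[G,o]\,S[G,o,v]\,b_{n+1}[G,v],
\]
where $a_n$ and $b_n$ are the fractions of the two distributions that remain unmatched after $n$ stages. Since the series converges, its terms tend to zero. So, in the limit, no network contains unmatched mass of both kinds. The two remainders are thus separated by an invariant event, and the assumption forces them to vanish. The plan of matching mass in stages and separating the remainders is Thorisson's. The contribution of this paper is the recursion for $a_n$ and $b_n$, which reduces that plan to two telescoping sums.

The notation is fixed in Section~\ref{sec:basic}. Section~\ref{sec:shift} contains the theorem, the construction and some consequences. The proof of the theorem is in Section~\ref{sec:proofs} and can be read right after Algorithm~\ref{alg}. Section~\ref{sec:biblio} compares it with the earlier proofs and records the origins of the ideas.

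\section{Random Rooted Networks and Transport Kernels}
\label{sec:basic}

We use the setting of~\cite{AlLy} and~\cite{Kh}. A \defstyle{network} is a connected, locally finite (multi-) graph $G$ whose vertices and edge-ends have marks in a fixed complete separable metric space. The graph distance is denoted by $d$, and $N_r(o)$ is the finite set of vertices within distance $r$ of $o$. The isomorphism classes $[G,o]$ of networks with one distinguished vertex form the space $\Gs$. The classes $[G,o,v]$ with an ordered pair of distinguished vertices form $\Gss$. Both spaces carry the topology of local convergence and its Borel sigma-field. A \defstyle{random rooted network} is a random element $[\bs G,\bs o]$ of $\Gs$.

An event $A\subseteq\Gs$ is \defstyle{invariant} if $[G,o]\in A$ implies $[G,v]\in A$ for all $v\in V(G)$. These events form the \defstyle{invariant sigma-field} $I$.

A \defstyle{(transport) kernel} is a measurable function $T:\Gss\to\mathbb R^{\geq 0}$. For a measurable function $f\geq 0$ and a measure $\mu$ on $\Gs$, let $f\mu$ be the measure with density $f$ w.r.t.\ $\mu$, and put
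\[
(Tf)[G,o]:=\sum_{v\in V(G)}T[G,o,v]\,f[G,v],\qquad T^+:=T1,\qquad
(\transport{T}{\mu})(A):=\int T1_A\,d\mu .
\]
So $T^+$ is the mass sent by the root, and $\transport{T}{\mu}$ is the measure to which $\mu$ is carried. Sums of this kind are measurable on $\Gs$.\footnote{This standard fact is already needed to state the theorem. If $g$ is bounded and continuous on $\Gss$, then $\sum_{v\in N_r(o)}g[G,o,v]$ is continuous on $\Gs$. By the monotone class theorem, this sum is measurable for all bounded measurable $g$. Increasing limits then cover every measurable $g\geq0$ and $r=\infty$.} Monotone convergence gives
\begin{equation}
\label{eq:dual}
\int f\,d(\transport{T}{\mu})=\int Tf\,d\mu .
\end{equation}
If $A$ is invariant, then $T1_A=1_AT^+$, and hence
\begin{equation}
\label{eq:invariant}
(\transport{T}{\mu})(A)=\int_A T^+\,d\mu,\qquad A\in I.
\end{equation}

\section{Shift-Coupling by a Series of Kernels}
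\label{sec:shift}

From now on, $[\bs G,\bs o]$ and $[\bs G',\bs o']$ are arbitrary random rooted networks with distributions $\mu$ and $\nu$ respectively.

\subsection{Definitions}

The following definition is taken from~\cite{Kh}.

\begin{definition}
Let $T$ be a kernel. We call $[\bs G',\bs o']$ the \defstyle{root-change of $[\bs G,\bs o]$ by $T$} if $T^+=1$ holds $\mu$-a.e.\ and $\transport{T}{\mu}=\nu$.
\end{definition}

In words, $\nu$ is the distribution obtained by moving the root of $[\bs G,\bs o]$ to a vertex $v$ chosen with probability $T[\bs G,\bs o,v]$.

\begin{definition}
The \defstyle{proposal kernel} is
\[
S[G,o,v]:=\frac{2^{-r-1}}{\#N_r(o)},\qquad\text{where } r:=d(o,v).
\]
\end{definition}

This function is locally constant, hence measurable. It satisfies $S>0$ and $S^+\leq1$ everywhere, and no other property of it will be used.

\subsection{Main Theorem}

The following is Theorem~1 of~\cite{Kh}, supplemented by a formula for the kernel.

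\begin{theorem}[Shift-Coupling]
\label{thm:main}
The random rooted network $[\bs G',\bs o']$ is a root-change of $[\bs G,\bs o]$ if and only if $\mu(A)=\nu(A)$ for all $A\in I$. In that case, one can use the kernel $T$ of Algorithm~\ref{alg} below.
\end{theorem}

\begin{algorithm}
\label{alg}
Define measurable functions $a_n,b_n:\Gs\to[0,1]$ by $a_0:=b_0:=1$ and
\begin{align}
\label{eq:b}
b_{n+1}&:=b_n\cdot\frac{d\nu}{d\big(\nu+\transport{S}{(a_n\mu)}\big)},\\
\label{eq:a}
a_{n+1}&:=a_n\cdot(1-Sb_{n+1}).
\end{align}
In~\eqref{eq:b}, a finite measure is differentiated w.r.t.\ a larger finite measure, and we take any version of the derivative with all its values in $[0,1]$. Finally, let
\begin{equation}
\label{eq:T}
T[G,o,v]:=\sum_{n\geq0}a_n[G,o]\,S[G,o,v]\,b_{n+1}[G,v].
\end{equation}
\end{algorithm}

\begin{remark}
\label{rem:rejection}
The kernel $T$ describes a rejection sampler. At stage $n=0,1,\ldots$, the root proposes at most one vertex, namely $v$ with probability $S[G,o,v]$. The proposal is accepted with probability $b_{n+1}[G,v]$, and the first accepted vertex becomes the root. Then $a_n[G,o]$ is the probability that the first $n$ stages fail, and $b_n\nu$ is the part of $\nu$ that they leave unfilled.
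\end{remark}

\begin{example}
Let $\mu=\nu$ be concentrated on a network with a single vertex. There, $S=\frac12$ and $a_n=b_n=\frac2{n+2}$. So $T=\sum_{n\geq 0}\frac{2}{(n+2)(n+3)}=1$.
\end{example}

\subsection{Some Applications}

The equivalences in the next statement are those of Theorem~2 of~\cite{Kh}. In that paper, the implication (C)$\Rightarrow$(R) is established separately and enters both proofs of the shift-coupling theorem. Here, it is a consequence.

\begin{corollary}
\label{cor:equivalent}
The following conditions are equivalent.
\begin{itemize}
\item[(R)] $[\bs G',\bs o']$ is a root-change of $[\bs G,\bs o]$.
\item[(D)] For some random element $[\bs H,\bs u,\bs v]$ of $\Gss$, the distributions of $[\bs H,\bs u]$ and $[\bs H,\bs v]$ are $\mu$ and $\nu$ respectively.
\item[(C)] Under some coupling of $\mu$ and $\nu$, the two networks are almost surely isomorphic as non-rooted networks.
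\item[(F)] $\mu$ and $\nu$ agree on $I$.
\end{itemize}
In particular, being a root-change is a symmetric relation.
\end{corollary}

\begin{proof}
For (R)$\Rightarrow$(D), keep both the old root and the new one. For (D)$\Rightarrow$(C), use the pair $([\bs H,\bs u],[\bs H,\bs v])$. Under a coupling as in (C), an invariant event almost surely contains both rooted networks or neither, which gives (F). Finally, (F)$\Rightarrow$(R) holds by Theorem~\ref{thm:main}.
\end{proof}

Algorithm~\ref{alg} makes sense even if (F) fails, and it then transports as much mass as possible.

\begin{proposition}[Maximality]
\label{prop:maximal}
For arbitrary $\mu$ and $\nu$, the kernel $T$ of Algorithm~\ref{alg} maximizes $\int U^+d\mu$ among the kernels $U$ with $U^+\leq1$ and $\transport{U}{\mu}\leq\nu$. The maximum is $1-\max_{A\in I}|\mu(A)-\nu(A)|$.
\end{proposition}

In terms of couplings, this value of the maximum is known for all countable Borel equivalence relations; see~\cite{Ja}. The proposition is proved in Section~\ref{sec:proofs}.

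\subsection{Notes}

The same proof gives Thorisson's theorem for a countable group $\{h_1,h_2,\ldots\}$ acting measurably on any measurable space. One replaces $[G,o]$ by a point $x$, the vertex $v$ by an index $k$, the class $[G,v]$ by $h_kx$, and $S[G,o,v]$ by $2^{-k}$. By Theorem~1 of~\cite{FeMo77}, every countable Borel equivalence relation on a Polish space is the orbit relation of a countable group of Borel automorphisms. So the variant for such relations, stated as Theorem~1$'$ in~\cite{Kh}, follows as well. No claim is made for the non-discrete groups treated in~\cite{Th96}, since the argument needs each single move to have positive weight.

\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
($\Rightarrow$). This is immediate from~\eqref{eq:invariant}.

($\Leftarrow$). Since $S^+\leq1$, induction shows that all factors in~\eqref{eq:b} and~\eqref{eq:a} lie in $[0,1]$. So $a_n$ and $b_n$ decrease pointwise, say to $a\geq 0$ and $b\geq 0$. Let $T_n$ be the $n$-th term of~\eqref{eq:T}. Then
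\begin{align*}
T_n^+&=a_n\cdot Sb_{n+1}=a_n-a_{n+1},\\
\transport{T_n}{\mu}&=b_{n+1}\cdot\transport{S}{(a_n\mu)}=(b_n-b_{n+1})\,\nu.
\end{align*}
The first line is~\eqref{eq:a}. In the second line, the first equality is~\eqref{eq:dual} for the kernel $S$, the measure $a_n\mu$ and the functions $b_{n+1}1_A$. The last equality holds because~\eqref{eq:b} gives $b_{n+1}\cdot(\nu+\transport{S}{(a_n\mu)})=b_n\nu$. Summing over $n$, one gets
\begin{equation}
\label{eq:marginals}
T^+=1-a\ \text{ everywhere},\qquad \transport{T}{\mu}=(1-b)\,\nu.
\end{equation}

In particular, the series~\eqref{eq:T} converges everywhere, and so its terms tend to zero. Since $S>0$, this means that
\[
a[G,o]\,b[G,v]=0\qquad\text{for all } G \text{ and all } o,v\in V(G).
\]
Let $B:=\{Sb>0\}$, which is the invariant event that $b[G,v]>0$ for some vertex $v$. Then $a=0$ on $B$ and $b=0$ outside $B$. Substituting~\eqref{eq:marginals} in~\eqref{eq:invariant}, first with $A=\Gs$ and then with $A=B$, gives
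\begin{equation}
\label{eq:defect}
\int a\,d\mu=\int b\,d\nu=\nu(B)-\mu(B).
\end{equation}
The right hand side is zero by assumption. Therefore, $a=0$ holds $\mu$-a.e.\ and $b=0$ holds $\nu$-a.e. By~\eqref{eq:marginals}, $T^+=1$ holds $\mu$-a.e.\ and $\transport{T}{\mu}=\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:maximal}]
Equations~\eqref{eq:marginals} and~\eqref{eq:defect} were derived without assuming that $\mu$ and $\nu$ agree on $I$. They show that $T$ satisfies the constraints and that $\int T^+d\mu=1-(\nu(B)-\mu(B))$. If $U$ satisfies the constraints and $A\in I$, then~\eqref{eq:invariant} gives
\[
\int U^+d\mu=\int_AU^+d\mu+(\transport{U}{\mu})(A^c)\leq\mu(A)+\nu(A^c)=1-(\nu(A)-\mu(A)).
\]
Equality holds for $U=T$ and $A=B$. So $T$ maximizes $\int U^+d\mu$, and $B$ maximizes $\nu(A)-\mu(A)$ over $I$. The claim follows since $I$ is closed under complements.
\end{proof}

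\section{Bibliography of Earlier Proofs and Related Ideas}
\label{sec:biblio}

\subsection{Earlier Proofs}

The first proof in~\cite{Kh} follows~\cite{Th96}. It spreads both distributions by a positive kernel, takes the minimum of the two resulting measures, lifts that minimum to $\Gss$ by a lemma of~\cite{Th96}, subtracts, and repeats. This involves five sequences of measures. After a singularity argument, it yields two measures on $\Gss$ with a common second marginal. These are disintegrated, and the conditional distributions are transferred from isomorphism classes to vertices. One of the two resulting root-changes is then reversed and composed with the other.

The second proof in~\cite{Kh} quotes Thorisson's theorem, which was extended to semigroups by Georgii~\cite{Ge}. The shortest earlier route known to us is to combine that proof with Shinko's argument~\cite{Sh} for countable groups. It has the following steps.
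\begin{enumerate}
\item Re-rooting is shown to be a countable Borel equivalence relation on $\Gs$. The Feldman--Moore theorem, which rests on Lusin--Novikov uniformization, then supplies a countable group that generates it.
\item For each group element in turn, one removes the minimum of the first remaining measure and the translate of the second.
\item One final remainder is shown to be singular to all translates of the other. This gives a separating invariant event, and so both remainders vanish.
\item The resulting decomposition of measures is converted to transition probabilities on $\Gs$, and these to weights on vertices. The last conversion requires a choice, since infinitely many vertices may represent the same point of $\Gs$.
\end{enumerate}
The proof in Section~\ref{sec:proofs} has no counterpart of steps (1) and (4). All vertices are treated at once, so they need not be enumerated, and~\eqref{eq:T} is a function on $\Gss$ from the start. Step (2) is replaced by the recursion. In place of the singularity of measures in step (3), one has the pointwise identity $a[G,o]\,b[G,v]=0$, which exhibits the separating event.

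\subsection{Ideas Used in the Present Paper}

Theorem~\ref{thm:main}, apart from its last sentence, and Corollary~\ref{cor:equivalent} are due to Khezeli. The kernel $S$ is a minor variant of the one in his first proof. Exhausting the two measures in stages and concluding with an invariant event goes back at least to~\cite{Th96}, and is also the scheme of~\cite{Kh} and~\cite{Sh}.

Filling a target measure from one side, as in Remark~\ref{rem:rejection}, is in the spirit of the filling scheme of Chacon and Ornstein~\cite{ChOr} and Rost~\cite{Ro}, and of the greedy rejection sampler of~\cite{HJMR}. Those schemes accept as much mass as possible at each stage. Algorithm~\ref{alg} uses instead a density of the form $d\nu/d(\nu+\sigma)$, a device familiar from von Neumann's proof of the Radon--Nikodym theorem~\cite{vN} and from Barker's acceptance rule~\cite{Ba}. With this choice, the acceptance probability at a stage equals the fraction of $\nu$ left unfilled after it, and this is what makes the proof short. We are not aware of an earlier use of the recursion \eqref{eq:b}--\eqref{eq:a} for shift-coupling.

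\end{document}
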